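\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\title{Two-Wall Lattices and Applications to Unimodality\\ in the \(k\)-Young Lattice}
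\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove three connected results on partitions with periodic difference
conditions.  The first concerns two-wall lattices, whose elements are order
ideals in a three-dimensional periodic poset that contain one prescribed box
and avoid another.  We equip each such lattice with weighted up and down
operators whose commutator is a linear function of the rank.

The second result is that every two-wall lattice is rank-symmetric,
rank-unimodal and strongly Sperner.  Its lower half splits into strings that
begin at skeletons, and its rank polynomial is a sum of symmetric intervals,
one for each skeleton.

The third result proves the conjecture of Lapointe and Morse that the ideal
\(L^k(m,n)\) of a rectangle in the \(k\)-Young lattice is rank-unimodal
whenever \(m\) and \(k+1\) are coprime.  This ideal is in fact strongly Sperner,
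and for large \(n\) coprimality is necessary for unimodality.  The method
applies equally to cylindric plane partitions in a box and to partitions with
Gordon-type gap conditions.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The partitions that fit in a rectangle form a lattice whose rank numbers rise
to the middle and then fall.  A single extra inequality between the parts can
destroy this behaviour.  We describe a class of periodic inequalities,
singled out by a coprimality condition, under which it survives.

Let \(L(m,n)\) be the lattice of sequences
\(n\ge\lambda_1\ge\cdots\ge\lambda_m\ge0\).  Its rank-unimodality goes back to
Sylvester.  Stanley proved that it is Peck, meaning rank-symmetric,
rank-unimodal and strongly Sperner~\cite{Stanley}, and Proctor extended this to
plane partitions in a box~\cite{Proctor82,Proctor84}.  In 2004 Lapointe and
Morse~\cite{LM} studied the analogue \(L^k(m,n)\) in the \(k\)-Young lattice,
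the poset that governs \(k\)-Schur functions.  They showed that, after
conjugating partitions, it is
\[
  L_d(m,n)=\{\lambda\in L(m,n):\lambda_1-\lambda_m\le d\},
  \qquad d=k-m+1.
\]
This lattice is not always rank-unimodal.  They conjectured that it is
rank-unimodal when no prime divisor of \(m\) divides \(k+1\), that is, when
\(\gcd(m,d)=1\).  We prove this conjecture, together with the stronger
assertion that the lattice is Peck.

Our language of strings and skeletons comes from Hawkes's work on \(q,t\)-Catalan
polynomials~\cite{Hawkes}.  He builds \(\up\) and \(\down\) maps on Dyck
sequences from local exchanges that preserve a statistic counting pairs of
entries.  These maps cut the lower half of a graded set into strings issuing
from skeletons, and symmetry accounts for the upper half.
In Section~\ref{sec:operators}, our up and down maps
are linear operators, and the weight of an up step is a product over pairs
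of incomparable boxes.  It is chosen so that exchanging an up step with a down
step preserves the weight.  The terms of the commutator that survive this
exchange are the residues of one rational function, and their sum is computed
in Theorem~\ref{thm:commutator}.

Sections~\ref{sec:strings} and~\ref{sec:applications} draw the consequences.
Theorem~\ref{thm:peck} gives the Peck property for all two-wall lattices, and
Theorem~\ref{thm:skeleton} gives the skeleton formula.
Theorem~\ref{thm:cylindric} specializes them to cylindric plane partitions in a
box, a family that contains the lattices of Stanley and Proctor.  The
conjecture of Lapointe and Morse is Theorem~\ref{thm:LM}.  We also show that
\(\frac{[L]}{[m+d]}\qbinom{m+d}{m}\) is unimodal whenever \(\gcd(m,d)=1\) and
\(L\) is a positive element of \(\N m+\N d\).  The case \(L=m+d\) is the
Gaussian coefficient.

Some cases of the conjecture already follow from known facts.  For
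\(n\ge d-1\), the rank polynomial of \(L_d(m,n)\) is \([L]\) times the rational
\(q\)-Catalan polynomial, where \(L=mn-(m-1)(d-1)+1\).  The positivity of that
polynomial~\cite{Haiman} gives unimodality for \(L>(m-1)(d-1)\), and its parity
unimodality (see~\cite{XZ}) gives the case of even \(L\).  These arguments miss
small odd \(L\), and they say nothing about the order relation.  We know of no
earlier proof of the full conjecture or of the Sperner property.  The
ingredients of our operators are also not new.  The use of \(\mathfrak{sl}_2\)
is Proctor's~\cite{Proctor82}, and on Young's lattice the operators are
versions of Kerov's operators with a Jack parameter~\cite{Okounkov,Petrov}.
The function \(\varphi\) below, the use of residues as weights, and the link
between special parameters and periodic plane partitions come from the
representation theory of the quantum toroidal algebra and affine Yangian of
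\(\mathfrak{gl}_1\)~\cite{FJMM12,Prochazka}.  We use none of that theory and
verify each identity directly.

Section~\ref{sec:definitions} defines two-wall lattices and states the
criterion we use for the Peck property.  Section~\ref{sec:operators} constructs
the operators, Section~\ref{sec:strings} derives the strings, and
Section~\ref{sec:applications} treats the three families of partitions.
Section~\ref{sec:concluding} records what we have not proved, including a
finer conjecture from~\cite{LM}.  The appendix displays one decomposition in
full.

\section{Definitions and conventions}
\label{sec:definitions}

\begin{notation}[Graded posets and \(q\)-integers]
For a finite graded poset \(\LL\) with ranks \(0,\ldots,M\), let \(\LL_j\) be
the set of elements of rank \(j\), and let \(V_j\) be the complex vector space
with basis \(\LL_j\).  The \emph{rank polynomial} is
\(F_{\LL}(q)=\sum_j|\LL_j|q^j\).  An operator on \(\bigoplus_jV_j\) is
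\emph{order-raising} if it sends each element to a linear combination of the
elements covering it.  We write \(\N=\{0,1,2,\ldots\}\) and
\([L]=(1-q^L)/(1-q)\), and \(\qbinom ab\) is the Gaussian coefficient.
\end{notation}

\begin{definition}[Peck posets]
The poset \(\LL\) is \emph{strongly Sperner} if, for every \(r\), no union of
\(r\) antichains is larger than the union of the \(r\) largest ranks.  It is
\emph{Peck} if, in addition, \(F_{\LL}\) is symmetric and unimodal.
\end{definition}

\begin{theorem}[Stanley's criterion {\cite[Lemma 1.1]{Stanley}}; see also \cite{Proctor82}]
\label{thm:criterion}
Suppose that \(U\) is order-raising and that \(U^{M-2j}:V_j\to V_{M-j}\) is
bijective for all \(0\le j<M/2\).  Then \(\LL\) is Peck.
\end{theorem}

\begin{definition}[Periods and boxes]
\label{def:period}
A \emph{period} is a vector \(v\in\Z^3\) that has a positive coordinate and a
negative coordinate, and satisfies
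\[
  \gcd(v_1-v_3,\,v_2-v_3)=1.
\]
A \emph{box} is an element of \(\Z^3/\Z v\).  Let \(e_1,e_2,e_3\) be the images
of the standard basis vectors, and put \(\one=e_1+e_2+e_3\).  We write
\(b\le b'\) if \(b'-b\in\N e_1+\N e_2+\N e_3\).  The sign condition on \(v\)
makes this a partial order, with \(b<b+e_a\) for each \(a\).
\end{definition}

\begin{definition}[Contents]
Put
\[
  (\epsilon_1,\epsilon_2,\epsilon_3)=(v_2-v_3,\ v_3-v_1,\ v_1-v_2),
  \qquad \gamma=\epsilon_1\epsilon_2\epsilon_3.
\]
The \emph{content} of the box represented by \((b_1,b_2,b_3)\) is
\(x(b)=b_1\epsilon_1+b_2\epsilon_2+b_3\epsilon_3\).  It is well defined because
it vanishes on \(v\).  Also \(x(\one)=\epsilon_1+\epsilon_2+\epsilon_3=0\).
\end{definition}

\begin{definition}[Tubes, shapes and corners]
A \emph{line} is a set of boxes of the form \(b+\Z e_1\).  A \emph{tube} is a
finite union \(C\) of lines that is \emph{convex}: if \(b\le b'\le b''\) and
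\(b,b''\in C\), then \(b'\in C\).  A \emph{shape} is an order ideal \(I\) of
\(C\) that contains some but not all boxes of each line of \(C\).

A minimal box of \(C\setminus I\) is \emph{addable}, and a maximal box of \(I\)
is \emph{removable}.  Boxes of either kind are \emph{corners} of \(I\).  We
write \(I+b\) and \(I-b\) for the shapes obtained by adding or removing a
corner \(b\).
\end{definition}

\begin{definition}[Two-wall lattices]
\label{def:two-wall}
Fix a tube \(C\) and two boxes \(p,p'\in C\), called the \emph{walls}.  Let
\[
  \LL(C;p,p')=\{I: I\text{ is a shape},\ p\in I,\ p'\notin I\},
\]
ordered by inclusion.  If this set is finite and nonempty, we call it a
\emph{two-wall lattice}.

A two-wall lattice is closed under union and intersection.  It therefore has
a least element \(I_0\) and a greatest element \(I_1\), and it consists of all
ideals between them.  It is thus a distributive lattice, graded by
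\(\rk(I)=|I\setminus I_0|\), with top rank \(M=|I_1\setminus I_0|\).  The upper
covers of \(I\) are the \(I+b\) with \(b\ne p'\) addable, and the lower covers
are the \(I-b\) with \(b\ne p\) removable.
\end{definition}

\section{The up and down operators}
\label{sec:operators}

Fix a two-wall lattice \(\LL=\LL(C;p,p')\).  We attach a rational function to
each shape, show that its poles lie at the corners, and use its residues as
edge weights.

\subsection{Contents of boxes and corners}

\begin{lemma}[Contents and comparability]
\label{lem:contents}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\gamma\ne0\).
\item \(x(b)=x(b')\) if and only if \(b'-b\in\Z\one\).
\item If \(b\) and \(b'\) are incomparable, then
\(x(b')-x(b)\notin\{0,\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
If two coordinates of \(v\) were equal, the gcd condition would make the third
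differ from them by \(1\).  Then \(v\) could not have both a positive and a
negative coordinate.  This proves (i).

Identify \(\Z^3/\Z(1,1,1)\) with \(\Z^2\) through the coordinates
\((b_1-b_3,b_2-b_3)\).  The content becomes the linear form with the coprime
coefficients \(v_2-v_3\) and \(-(v_1-v_3)\).  Its kernel is generated by the
image of \(v\), which proves (ii).

By (ii), a content difference of the kind listed in (iii) forces \(b'-b\) to be
\(t\one\) or \(\pm(e_a+t\one)\) for some \(t\in\Z\).  Each of these vectors has
all coordinates nonnegative or all coordinates nonpositive.  Hence \(b\) and
\(b'\) are comparable.
\end{proof}

\begin{lemma}[Corners have distinct contents]
\label{lem:distinct}
Two different corners of a shape \(I\) have different contents.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:contents}(ii) gives corners \(b\) and \(b'=b+t\one\)
with \(t\ge1\).  Then \(b<b+e_1<b'\).  If \(b+e_1\in I\), then \(b\) lies in
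\(I\) and is not maximal there.  If \(b+e_1\notin I\), then \(b'\) lies in
\(C\setminus I\) and is not minimal there.  Both cases are contradictions.
\end{proof}

\subsection{The rational function of a shape}

\begin{definition}[The functions \(\xi\), \(\varphi\) and \(\psi_I\)]
\label{def:psi}
Put
\[
  \xi(u)=\frac{(u-\epsilon_2)(u-\epsilon_3)}{u\,(u-\epsilon_2-\epsilon_3)},
  \qquad
  \varphi(u)=\prod_{a=1}^3\frac{u+\epsilon_a}{u-\epsilon_a}.
\]
For a shape \(I\), let \(Z(I)\) be the finite set consisting of the least box
outside \(I\) on each line of \(C\).  Define
\[
  Y_I(u)=\prod_{z\in Z(I)}\xi(u-x(z)),
  \qquad
  \psi_I(u)=(u-x(p))\,(u-x(p'))\,Y_I(u).
\]
\end{definition}

\begin{lemma}[Adding one box]
\label{lem:add}
If \(b\) is addable to \(I\), then
\[
  \psi_{I+b}(u)=\psi_I(u)\,\varphi(u-x(b)).
\]
Moreover \(\varphi(0)=-1\), \(\varphi(u)\varphi(-u)=1\), and
\(\varphi(u)=1+2\gamma u^{-3}+O(u^{-4})\) at infinity.
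\end{lemma}

\begin{proof}
Adding \(b\) replaces the element \(b\) of \(Z(I)\) by \(b+e_1\).  Since the
\(\epsilon_a\) have sum zero,
\[
  \frac{\xi(u-\epsilon_1)}{\xi(u)}
  =\frac{(u+\epsilon_3)(u+\epsilon_2)}{(u-\epsilon_1)\,u}\cdot
   \frac{u\,(u+\epsilon_1)}{(u-\epsilon_2)(u-\epsilon_3)}
  =\varphi(u).
\]
The identities \(\varphi(0)=-1\) and \(\varphi(u)\varphi(-u)=1\) are clear from
the product formula.  Finally,
\(\varphi(u)=(u^3+cu+\gamma)/(u^3+cu-\gamma)\) with
\(c=\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3\), which
gives the expansion at infinity.
\end{proof}

\begin{proposition}[Poles occur only at corners]
\label{prop:poles}
Every pole of \(Y_I\) is simple and is the content of a corner of \(I\).
\end{proposition}

\begin{proof}
Write \(Z=Z(I)\).  Translation by \(e_1\) is an automorphism of \(C\).  Hence
the translate \(I^+=\{b+e_1:b\in I\}\) is an ideal of \(C\).  It contains \(I\),
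and \(Z=I^+\setminus I\).  In particular \(Z\) is convex.

For an arbitrary box \(g\), set
\[
  \nu(g)=\chi(g)+\chi(g-e_2-e_3)-\chi(g-e_2)-\chi(g-e_3),
\]
where \(\chi\) is the indicator function of \(Z\).  By the definition of
\(\xi\), the order of the pole of \(Y_I\) at \(\alpha\) is the sum of \(\nu(g)\)
over the boxes \(g\) of content \(\alpha\).  If both \(g\) and \(g-e_2-e_3\) lie
in \(Z\), then convexity gives \(\nu(g)=0\).  So \(\nu(g)\le1\), and equality
requires
\[
  g-e_2\notin Z,\qquad g-e_3\notin Z,
\]
together with one of the following two cases.

\smallskip
\noindent\textbf{Case 1: \(g\in Z\).}  We show that \(g\) is addable.  Let
\(b\in C\) with \(b<g\).  Then \(b\le g-e_a\) for some \(a\), and \(g-e_a\in C\)
by convexity.  If \(a=1\), then \(g-e_a\in I\) by the definition of \(Z\).  If
\(a\ne1\), then \(g-e_a\) lies in the ideal \(I^+\) but not in \(Z\), so again
it lies in \(I\).  Hence \(b\in I\).

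\smallskip
\noindent\textbf{Case 2: \(z=g-e_2-e_3\in Z\).}  We show that the box
\(b=z-e_1=g-\one\) of \(I\) is removable.  If it is not, then \(b+e_a\le b'\)
for some \(a\) and some \(b'\in I\).  By convexity \(b+e_a\in C\), so
\(b+e_a\in I\).  We have \(a\ne1\) because \(z\notin I\).  Now
\(z+e_a\in I^+\), while \(z+e_a\notin I\) because \(z\notin I\).  Thus
\(z+e_a\in Z\).  This is impossible, since \(z+e_2=g-e_3\) and
\(z+e_3=g-e_2\).

\smallskip
So each \(g\) with \(\nu(g)=1\) yields a corner of content \(x(g)\), namely the
addable box \(g\) or the removable box \(g-\one\).  Different boxes \(g\) yield
different corners.  The order of the pole at \(\alpha\) is therefore at most
the number of corners of content \(\alpha\).  By Lemma~\ref{lem:distinct} this
number is at most one.
\end{proof}

\begin{definition}[Corner residues]
For a corner \(b\) of \(I\in\LL\), put
\[
  \rho(I,b)=\Res_{u=x(b)}\psi_I(u).
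\]
This number is allowed to be zero.
\end{definition}

\begin{lemma}[Residue rules]
\label{lem:residues}
Let \(I\in\LL\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a wall \(b\in\{p,p'\}\) is a corner of \(I\), then \(\rho(I,b)=0\).
\item If \(b\ne p'\) is addable, then \(\rho(I+b,b)=-\rho(I,b)\).
\item If \(b\ne p'\) and \(b'\) are distinct addable boxes, then
\[
  \rho(I+b,b')=\varphi(x(b')-x(b))\,\rho(I,b').
\]
\item There is a constant \(h\), independent of \(I\), such that
\[
  \sum_{b\text{ a corner of }I}\rho(I,b)=h+2\gamma\rk(I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:poles}, the poles of \(Y_I\) are simple.  The two
linear factors in \(\psi_I\) therefore give (i).  Parts (ii) and (iii) follow
from Lemma~\ref{lem:add}.  For (iii), note that two addable boxes are
incomparable, so \(\varphi\) is finite and nonzero at \(x(b')-x(b)\) by
Lemma~\ref{lem:contents}(iii).

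By Lemma~\ref{lem:distinct} and Proposition~\ref{prop:poles}, the sum in (iv)
is the sum of all finite residues of \(\psi_I\).  It equals the coefficient of
\(u^{-1}\) in the expansion of \(\psi_I\) at infinity.  Since
\(\psi_I(u)=u^2+O(u)\), Lemma~\ref{lem:add} gives
\[
  \psi_{I+b}(u)-\psi_I(u)=2\gamma u^{-1}+O(u^{-2}).
\]
Thus the sum grows by \(2\gamma\) along every cover relation of \(\LL\), and
(iv) follows by induction from \(I_0\).
\end{proof}

\subsection{The exchange identity and the commutator}

Fix any total order \(\prec\) on the finite set \(I_1\setminus I_0\).

\begin{definition}[Pair weight and the operators \(U\) and \(D\)]
\label{def:operators}
For a cover relation \(I\subset I+b\) in \(\LL\), put
\[
  \omega(I,b)=\prod_{b'}\varphi(x(b)-x(b')),
\]
where \(b'\) runs over the boxes of \(I\setminus I_0\) that are incomparable to
\(b\) and satisfy \(b'\prec b\).  By Lemma~\ref{lem:contents}(iii), this number
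is finite and nonzero.  Define operators on \(\bigoplus_jV_j\) by
\[
  U(I)=\sum_{b}\omega(I,b)\,(I+b),
  \qquad
  D(I)=\sum_{b}\frac{\rho(I-b,b)}{\omega(I-b,b)}\,(I-b).
\]
The first sum is over addable boxes \(b\ne p'\), and the second is over
removable boxes \(b\ne p\).  The operator \(U\) is order-raising.
\end{definition}

\begin{lemma}[Exchanging an up step and a down step]
\label{lem:exchange}
If \(J\ne J'\), then \(J\) has the same coefficient in \(DU(J')\) as in
\(UD(J')\).
\end{lemma}

\begin{proof}
Both coefficients vanish unless \(J=I+b\) and \(J'=I+b'\), where
\(I=J\cap J'\) and \(b,b'\) are distinct addable boxes of \(I\).  In that case
\(DU\) passes only through \(J\cup J'\), and \(UD\) passes only through \(I\).
We must prove
\[
  \omega(I+b',b)\,\frac{\rho(I+b,b')}{\omega(I+b,b')}
  =\frac{\rho(I,b')}{\omega(I,b')}\,\omega(I,b).
\]
Put \(\delta=x(b')-x(b)\).  By Lemma~\ref{lem:residues}(iii), it is enough to
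show that
\[
  \frac{\omega(I+b',b)}{\omega(I,b)}\cdot
  \frac{\omega(I,b')}{\omega(I+b,b')}\cdot\varphi(\delta)=1.
\]
The boxes \(b\) and \(b'\) are incomparable.  If \(b'\prec b\), the two
fractions equal \(\varphi(-\delta)\) and \(1\).  If \(b\prec b'\), they equal
\(1\) and \(\varphi(\delta)^{-1}\).  In both cases the product is \(1\), by
Lemma~\ref{lem:add}.
\end{proof}

\begin{theorem}[The commutator]
\label{thm:commutator}
For every \(I\in\LL\),
\[
  (DU-UD)(I)=\gamma\,\bigl(2\rk(I)-M\bigr)\,I.
\]
The operators \(U\) and \(-\gamma^{-1}D\) generate a representation of
\(\mathfrak{sl}_2\) in which \(V_j\) is the weight space of weight \(2j-M\).
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:exchange}, the operator \(DU-UD\) is diagonal.  Its entry at
\(I\) is
\[
  \sum_{\substack{b\text{ addable}\\ b\ne p'}}\rho(I,b)
  -\sum_{\substack{b\text{ removable}\\ b\ne p}}\rho(I-b,b).
\]
By Lemma~\ref{lem:residues}(i) and (ii), this is the sum of \(\rho(I,b)\) over
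all corners of \(I\).  By part (iv) it equals \(h+2\gamma\rk(I)\).

Put \(E=U\), \(F=-\gamma^{-1}D\) and \(H=EF-FE\).  Then \(H\) acts on \(V_j\) by
the scalar \(2j+h/\gamma\).  Hence \([H,E]=2E\) and \([H,F]=-2F\), and we have a
finite-dimensional representation of \(\mathfrak{sl}_2\).  Its weights are
symmetric about zero.  The extreme weights are \(h/\gamma\) and
\(2M+h/\gamma\), so \(h/\gamma=-M\).
\end{proof}

\begin{example}[One diagonal entry]
Take \(v=(2,-3,0)\), so that \((\epsilon_1,\epsilon_2,\epsilon_3)=(-3,-2,5)\)
and \(\gamma=30\).  Let \(C\) consist of the boxes \((j,i,0)\) with
\(1\le i\le3\), and take the walls \(p=(0,3,0)\) and \(p'=(4,1,0)\).  A shape
has the form \(\{(j,i,0):j\le\lambda_i\}\), and the lattice is \(L_2(3,3)\),
with \(M=9\).  For \(\lambda=(1,0,0)\), the boxes of \(Z(I)\) have contents
\(-8,-7,-9\), and
\[
  \psi_I(u)=\frac{(u+2)(u+3)(u+10)(u+11)(u+14)}{(u+5)(u+7)(u+8)}.
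\]
The addable boxes have contents \(-8\) and \(-7\), with residues \(360\) and
\(-840\).  The removable box \((1,1,0)\) has content \(-5\) and residue \(270\).
The remaining corner is the wall \(p\), whose pole at \(-6\) has been
cancelled.  The residues sum to \(-210=30\,(2-9)\), as
Theorem~\ref{thm:commutator} asserts.
\end{example}

\section{Strings and the skeleton formula}
\label{sec:strings}

We now return from operators to the lattice.  Throughout this section \(\LL\)
is a two-wall lattice of top rank \(M\), and \(\ell=\lfloor M/2\rfloor\).

\begin{theorem}[Two-wall lattices are Peck]
\label{thm:peck}
For \(0\le j<M/2\), the map \(U^{M-2j}:V_j\to V_{M-j}\) is bijective.
Consequently \(\LL\) is Peck.
\end{theorem}

\begin{proof}
In a finite-dimensional representation of \(\mathfrak{sl}_2\), the \(r\)-th
power of the raising operator maps the weight space of weight \(-r\)
bijectively onto that of weight \(r\).  Apply this with \(r=M-2j\) to the
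representation in Theorem~\ref{thm:commutator}, and then use
Theorem~\ref{thm:criterion}.
\end{proof}

For \(j<\ell\), Theorem~\ref{thm:peck} shows that \(U:V_j\to V_{j+1}\) is
injective.  A nonzero term in a nonzero maximal minor of its matrix is an
injection \(\LL_j\to\LL_{j+1}\) that sends each shape to one of its upper
covers.

\begin{definition}[The maps \(\up\) and \(\down\); skeletons]
For each \(j<\ell\), fix such an injection and call it \(\up\).  Its inverse,
defined on its image, is \(\down\).  A \emph{skeleton} is a shape of rank at
most \(\ell\) on which \(\down\) is not defined.  The \emph{string} of a
skeleton \(S\) is the saturated chain
\[
  S,\ \up(S),\ \ldots,\ \up^{\ell-\rk(S)}(S).
\]
\end{definition}

\begin{theorem}[Skeleton formula]
\label{thm:skeleton}
The strings partition the shapes of rank at most \(\ell\), and
\[
  F_{\LL}(q)=\sum_{S\text{ a skeleton}}
  \frac{q^{\rk(S)}-q^{M+1-\rk(S)}}{1-q}.
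\]
\end{theorem}

\begin{proof}
Start at a shape of rank at most \(\ell\) and apply \(\down\) for as long as it
is defined.  The process ends at the unique skeleton whose string contains
that shape.  Hence, for \(j\le\ell\), the number \(|\LL_j|\) counts the
skeletons of rank at most \(j\).  This is also the coefficient of \(q^j\) on
the right-hand side.  Both sides are invariant under \(q^j\mapsto q^{M-j}\),
the left-hand side by Theorem~\ref{thm:peck}.  They therefore agree in every
degree.
\end{proof}

\begin{remark}[Comparison with Dyck skeletons]
Theorem~\ref{thm:skeleton} has the same form as the low-deficit formula for
\(C_n(q,t)\) in~\cite{Hawkes}.  There the maps are given by explicit local
rules, and the symmetry is a known theorem.  Here the maps are obtained from
determinants, and the symmetry follows from the commutator.
\end{remark}

\section{Partitions with difference conditions}
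\label{sec:applications}

It remains to recognize familiar posets as two-wall lattices.  We use the
following observation.  Any relation \(b\le b'\) in a tube \(C\) is a sequence
of steps \(e_1,e_2,e_3\), and by convexity these steps stay in \(C\).  A subset
\(I\subseteq C\) is therefore an ideal exactly when, for all \(b,b+e_a\in C\),
the condition \(b+e_a\in I\) implies \(b\in I\).

\subsection{Cylindric plane partitions in a box}

\begin{definition}[Bounded cylindric plane partitions]
Let \(N,m\ge1\) and \(n,d,s\ge0\).  Let \(\mathrm{CP}_{d,s}(N,m,n)\) be the set
of \(N\times m\) integer arrays \(\pi\) with entries in \(\{0,\ldots,n\}\) that
are weakly decreasing along rows and columns and satisfy
\[
  \pi_{r+s,1}-\pi_{r,m}\le d\qquad(1\le r\le N-s).
\]
The order is entrywise, and the rank is the sum of the entries.
\end{definition}

These arrays are cylindric partitions in the sense of Gessel and
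Krattenthaler~\cite{GK}, with all entries bounded.

\begin{theorem}[Cylindric plane partitions]
\label{thm:cylindric}
If \(d+s>0\) and \(\gcd(m+d,m+s)=1\), then \(\mathrm{CP}_{d,s}(N,m,n)\) is a
two-wall lattice.  In particular it is Peck.
\end{theorem}

\begin{proof}
The vector \(v=(d,-m,s)\) is a period, because
\(\gcd(d-s,m+s)=\gcd(m+d,m+s)\).  Each box has a unique representative
\((j,i,r)\) with \(1\le i\le m\).  In these coordinates each step \(e_a\)
increases the corresponding coordinate by one, except that
\[
  (j,m,r)+e_2=(j+d,\,1,\,r+s).
\]
No step decreases \(r\).  The boxes with \(1\le r\le N\) therefore form a convex
set \(C\), which is a tube with \(Nm\) lines.

Every shape has the form \(\{(j,i,r):j\le\pi_{r,i}\}\) for an integer array
\(\pi\).  By the observation above, an array defines a shape exactly when it is
weakly decreasing along rows and columns and satisfies
\(\pi_{r+s,1}-d\le\pi_{r,m}\) for \(1\le r\le N-s\).  Take the walls
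\[
  p=(0,m,N),\qquad p'=(n+1,1,1).
\]
They impose \(\pi_{N,m}\ge0\) and \(\pi_{1,1}\le n\), which say that all entries
lie in \(\{0,\ldots,n\}\).  The set of such arrays is finite and contains the
zero array.  Theorem~\ref{thm:peck} now applies.
\end{proof}

For \(s=0\) and any positive \(d\ge n\) coprime to \(m\), the cylindric
condition is vacuous.  Theorem~\ref{thm:cylindric} then recovers the theorems
of Stanley (\(N=1\)) and Proctor (all \(N\)).

\subsection{Rectangles in the \(k\)-Young lattice}

For \(k\ge m\), let \(L^k(m,n)\) be the order ideal of the \(k\)-Young lattice
generated by the partition with \(n\) parts equal to \(m\).  We use the
following description, proved in~\cite{LM}.  The poset \(L^k(m,n)\) is
isomorphic to the set of partitions inside that rectangle having at most
\(k-m+1\) positive parts smaller than \(m\), ordered by inclusion.  Conjugation
gives
\[
  L^k(m,n)\cong L_d(m,n)=\mathrm{CP}_{d,0}(1,m,n),\qquad d=k-m+1.
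\]
To compute rank polynomials, we allow the upper wall to lie on any line.

\begin{lemma}[Rank polynomials]
\label{lem:rank-polynomial}
Let \(m,d\ge1\), \(1\le i\le m\) and \(n\ge d-1\), and put
\(L=m(n+1)-(m-i)d\).  The integer vectors \(\lambda\) satisfying
\begin{equation}
\label{eq:vectors}
  \lambda_1\ge\cdots\ge\lambda_m\ge\lambda_1-d,
  \qquad \lambda_m\ge0,\qquad \lambda_i\le n
\end{equation}
have generating function
\[
  \sum_\lambda q^{|\lambda|}
  =\frac{1-q^L}{1-q^m}\qbinom{m+d-1}{m-1}
  =\frac{[L]}{[m+d]}\qbinom{m+d}{m}.
\]
\end{lemma}

\begin{proof}
Call a vector \emph{cylindric} if it satisfies the first condition
in~\eqref{eq:vectors}.  Subtracting \(\lambda_m\) from every entry shows that
the cylindric vectors with \(\lambda_m\ge0\) have generating function
\(\qbinom{m+d-1}{m-1}/(1-q^m)\).  We must discard those with
\(\lambda_i\ge n+1\).

The map
\[
  \mu\longmapsto\lambda=
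  (\mu_{m-i+1},\ldots,\mu_m,\ \mu_1-d,\ldots,\mu_{m-i}-d)+(n+1,\ldots,n+1)
\]
permutes the cylindric vectors and increases the sum by \(L\).  It carries the
condition \(\mu_m\ge0\) to the condition \(\lambda_i\ge n+1\).  The latter
implies \(\lambda_m\ge n+1-d\ge0\).  Hence the discarded vectors contribute
\(q^L\) times the whole series.
\end{proof}

\begin{theorem}[The Lapointe--Morse conjecture]
\label{thm:LM}
Let \(k\ge m\ge1\) and \(n\ge0\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\gcd(m,k+1)=1\), then \(L^k(m,n)\) is Peck.  In particular it is
rank-unimodal.
\item If \(\gcd(m,k+1)>1\) and \(n>2(k-m+1)\), then \(L^k(m,n)\) is not
rank-unimodal.
\end{enumerate}
\end{theorem}

\begin{proof}
Put \(d=k-m+1\), so that \(\gcd(m,k+1)=\gcd(m,d)\).  Part (i) is
Theorem~\ref{thm:cylindric} with \(N=1\) and \(s=0\).

For (ii), let
\[
  G(q)=\qbinom{m+d-1}{m-1}=\prod_{a=1}^{m-1}\frac{1-q^{d+a}}{1-q^a},
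\]
a polynomial of degree \((m-1)d\).  By Lemma~\ref{lem:rank-polynomial} with
\(i=1\), the rank polynomial is \(G(q)(1-q^L)/(1-q^m)\), where
\(L=m(n+1)-(m-1)d\).  For \((m-1)d\le j<L\), its \(j\)-th coefficient is the sum
of the coefficients of \(G\) in degrees congruent to \(j\) modulo \(m\).  The
hypothesis \(n\ge2d+1\) puts at least \(2m\) values of \(j\) in this range.

A nonconstant sequence of period \(m\) has, within any \(2m\) consecutive terms,
a strict descent followed later by a strict ascent.  Unimodality would
therefore force the \(m\) sums to be equal.  Then \(G\) would vanish at every
\(m\)-th root of unity other than \(1\).  Let \(\zeta\) be a primitive root of
unity of order \(\gcd(m,d)\).  The factors \(1-q^{d+a}\) and \(1-q^a\) vanish at
\(\zeta\) for the same values of \(a\), and all these zeros are simple.  Thus
\(G(\zeta)\ne0\), a contradiction.
\end{proof}

For coprime \(m\) and \(d\), write
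\[
  \Cat_{m,d}(q)=\frac1{[m+d]}\qbinom{m+d}{m}=\sum_jc_jq^j
\]
for the rational \(q\)-Catalan polynomial.  It has degree \((m-1)(d-1)\).

\begin{corollary}[Multiples of the rational \(q\)-Catalan polynomial]
\label{cor:catalan}
Let \(\gcd(m,d)=1\).  For every positive \(L\in\N m+\N d\), the polynomial
\([L]\Cat_{m,d}(q)\) is the rank polynomial of a two-wall lattice.  It is
therefore unimodal.
\end{corollary}

\begin{proof}
Since \(\Cat_{m,d}=\Cat_{d,m}\), we may assume that \(L=am+id\) with \(a\ge0\)
and \(i\ge1\).  Trading \(m\) copies of \(d\) for \(d\) copies of \(m\), we may
also assume that \(i\le m\).  Put \(n=a+d-1\).  Use the tube from the proof of
Theorem~\ref{thm:cylindric} with \(N=1\) and \(s=0\), and take the walls
\((0,m,1)\) and \((n+1,i,1)\).  The resulting lattice is the finite set of
vectors~\eqref{eq:vectors}, and its least element is the zero vector.  Apply
Lemma~\ref{lem:rank-polynomial} and Theorem~\ref{thm:peck}.
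\end{proof}

\begin{corollary}[Skeleton counts and the flat middle]
\label{cor:flat}
Let \(\gcd(m,d)=1\) and \(n\ge d-1\), and put \(L=mn-(m-1)(d-1)+1\).  For
\(j\le mn/2\), the lattice \(L_d(m,n)\) has \(c_j-c_{j-L}\) skeletons of rank
\(j\).  Every rank \(j\) with
\[
  (m-1)(d-1)\le j\le mn-(m-1)(d-1)
\]
has exactly \(\frac1{m+d}\binom{m+d}m\) elements.  If this range is nonempty,
that number is the largest size of an antichain in \(L_d(m,n)\).
\end{corollary}

\begin{proof}
The rank polynomial is \([L]\Cat_{m,d}(q)\).  Multiplying it by \(1-q\) and
using Theorem~\ref{thm:skeleton} gives the number of skeletons.  In the
displayed range, the coefficient of \(q^j\) is \(\Cat_{m,d}(1)\).  If that range
is nonempty, it contains a middle rank.  The last assertion then follows from
the Peck property.
\end{proof}

\subsection{Partitions with gap conditions}

The next family bounds differences from below.  For \(k=1\) and \(g=2\), its
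members are the reversals of the dual Dyck sequences of~\cite{Hawkes}.  For
\(g=2\) and general \(k\), they satisfy Gordon's difference condition.

\begin{theorem}[Gap conditions]
\label{thm:gaps}
Let \(k\ge1\) and \(g\ge2\), with \(\gcd(k+1,g-1)=1\).  If the set
\[
  \{\lambda\in L(m,n):\lambda_i-\lambda_{i+k}\ge g\text{ for }1\le i\le m-k\}
\]
is nonempty, then it is a two-wall lattice, and hence Peck.
\end{theorem}

\begin{proof}
The vector \(v=(g,-k,1)\) is a period.  Each box has a unique representative
\((j,i,0)\), and
\[
  (j,i,0)+e_3=(j-g,\,i+k,\,0).
\]
No step decreases \(i\), so the boxes with \(1\le i\le m\) form a tube.  The set
\(\{(j,i,0):j\le\lambda_i\}\) is a shape exactly when
\(\lambda_i\ge\lambda_{i+1}\) and \(\lambda_i\ge\lambda_{i+k}+g\) wherever these
entries exist.  Take the walls \((0,m,0)\) and \((n+1,1,0)\).
\end{proof}

The rank-unimodality in Theorem~\ref{thm:gaps} is implicit in the work of
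Feigin, Jimbo, Miwa and Mukhin on the ideal spanned by the corresponding Jack
polynomials~\cite{FJMM02}.  The Sperner property is not discussed there.

\begin{corollary}[Splitting Young's lattice]
\label{cor:split}
Let \(m\ge2\), \(n>d\ge1\) and \(\gcd(m,d)=1\).  Then both \(L_d(m,n)\) and its
complement in \(L(m,n)\) are Peck lattices, and both are symmetric about the
size \(mn/2\).
\end{corollary}

\begin{proof}
The first lattice is covered by Theorem~\ref{thm:LM}.  The complement is the
lattice of Theorem~\ref{thm:gaps} with \(k=m-1\) and \(g=d+1\).  The map
\(\lambda\mapsto(n-\lambda_m,\ldots,n-\lambda_1)\) preserves
\(\lambda_1-\lambda_m\) and replaces \(|\lambda|\) by \(mn-|\lambda|\).
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

Lapointe and Morse also state finer conjectures, which concern the difference
of two ideals.  In our notation, they predict that
\(L_{d'}(m,n)\setminus L_d(m,n)\) has a unimodal rank polynomial when \(d<d'\)
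are both coprime to \(m\).  We have not proved this in general.  The case
\(d'\ge n\) is Corollary~\ref{cor:split}.  For \(d'<n\), the two bounds call for
two different periods, and hence for two different content functions.  Our
operators can use only one of them.

Our strings also fall short of a symmetric chain decomposition.  The map
\(\up\) is chosen through a nonzero minor, not given by a local rule, and the
strings stop at the middle rank.  Any symmetric chain decomposition valid for
all two-wall lattices would include one for \(L(m,n)\), which Stanley asked for
in~\cite{Stanley}.  The flat range of Corollary~\ref{cor:flat} looks more
accessible.  For fixed \(m\) and \(d\), the lattice is periodic there, and the
number of strings does not depend on \(n\).  One would need to permute the
strings inside the flat range so that each meets a reflected string of the
same length.

\appendix

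\section{An example decomposition}
\label{app:example}

Take \(m=3\), \(d=4\) and \(n=5\), so that the lattice is \(L^6(3,5)\).  Here
\(M=15\) and \(\ell=7\), and the rank polynomial is
\[
  [10]\,(1+q^2+q^3+q^4+q^6).
\]
The table shows one choice of the map \(\up\).  Each column is a string, with
its skeleton at the top, and the entry \(abc\) stands for the partition
\((a,b,c)\).
\[
\begin{array}{c|ccccc}
\text{rank}&\text{string }1&\text{string }2&\text{string }3&
\text{string }4&\text{string }5\\ \hline
0&000\\
1&100\\
2&200&110\\
3&300&210&111\\
4&400&310&211&220\\
5&410&320&311&221\\
6&420&330&411&321&222\\
7&430&331&511&421&322
\end{array}
\]
The partitions \(500\), \(510\) and \(520\) are absent because they violate
\(\lambda_1-\lambda_3\le4\).  The skeleton ranks \(0,2,3,4,6\) are the exponents
in \(\Cat_{3,4}(q)\).  The ranks \(6\) through \(9\) have five elements each, in
agreement with Corollary~\ref{cor:flat}.

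\end{document}
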